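\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\ev}{ev}
\def\udim{\underline{\dim}\,}
\def\bk{\bar k}\def\bA{\bar A}\def\one{\mathbf 1}
\def\cC{\mathcal C}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\cR{\mathcal R}\def\cT{\mathcal T}\def\cH{\mathcal H}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem*{maintheorem}{\bf Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
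\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}

\title{On Hall polynomials for tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hall numbers of an arbitrary tame algebra over a finite field. We show that, after a finite extension of the ground field, they are given by polynomials as soon as one end term is $\tau$-rigid, semisimple or a direct sum of directing modules. An analogous statement holds for derived Hall numbers when the repetitive algebra is tame. No condition on the modules is needed if the infinite radical vanishes on the convex hull of the non-directing modules.
\end{abstract}

\maketitle

\section{Introduction}

The Hall algebra of a finite dimensional algebra $A$ over a finite field was defined by Ringel \cite{R90}. Its structure constants, the Hall numbers $F_{M,N}^L$, count the submodules of $L$ which are isomorphic to $N$ and have quotient isomorphic to $M$. For hereditary $A$, the work of Ringel \cite{R90a} and Green \cite{Gr} finds the positive part of a quantum group inside this algebra, the quantum parameter being a square root of the size of the field.

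It is therefore important to know whether Hall numbers are polynomials in the size of the field, as they are for discrete valuation rings \cite{Mac}. Ringel proved this for representation directed algebras \cite{R90} and conjectured it for representation finite ones \cite{R92}. Special cases are treated in \cite{Fu,GuoP}, and the case of a semisimple end term in \cite{Semi}. In infinite type, Hall polynomials exist for cyclic quivers by Ringel \cite{R93} and Guo \cite{Guo}, and for tame quivers by Hubery \cite{Hub}, who used the decomposition classes of \cite{BD}. Deng and Ruan \cite{DR} refined Hubery's theorem and proved it for domestic weighted projective lines. Particular triples over canonical algebras and weighted projective lines are studied in \cite{Asa,CDR}. For the relation with quiver Grassmannians and cluster algebras, see \cite{CR}.

To\"en \cite{Toen} and Xiao and Xu \cite{XX} extended Hall algebras to derived categories. Ruan and Zhang \cite{RZ} then showed that the derived Hall numbers of a tame quiver are rational functions in the size of the field.

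The theorems of \cite{Hub,DR,RZ} all concern hereditary categories. They depend on Green's formula and on a classification of the indecomposable objects. Neither is available for a general tame algebra, and one may ask how much of the generic behaviour is due to tameness alone.

We prove that for \emph{every} tame algebra the Hall polynomial exists whenever one of $M,N$ is $\tau$-rigid, $\tau^{-1}$-rigid, semisimple or a direct sum of directing modules. The other two modules are arbitrary, and the polynomial depends only on discrete data attached to them. In particular all quiver flag varieties over tame algebras have counting polynomials. We obtain a derived version for all algebras with tame repetitive algebra, such as tubular, gentle and skewed-gentle algebras. Finally we prove that \emph{all} Hall polynomials exist for a class of tame algebras which contains the tame quivers, the representation finite algebras, the tame algebras with radical square zero and the domestic generalized multicoil algebras.

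These results have two limitations. We always allow a finite extension of the ground field. Also, we do not treat arbitrary triples over an arbitrary tame algebra. We expect all Hall polynomials to exist for every domestic algebra, but we have not proved this.

Our strategy replaces Green's formula by three counting arguments. First, the number of submodules of a given isomorphism type is determined by the dimensions of Hom spaces. This is an inversion going back to Lov\'asz \cite{Lov}, and over a tame algebra these dimensions are very simple \cite{BDZZ}. Second, every $\tau$-rigid module is a universal polynomial in the sums of all modules of given dimension vectors. Here we use Reineke's Harder--Narasimhan recursion \cite{Re03} and the link between $\tau$-rigid modules and stability \cite{Br,BST,Yu}. Third, extensions whose defect has finite length are counted by a recursion along almost split sequences. It is similar in spirit to the algorithms for $q$-characters in \cite{FM,Nak}.

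The paper is organized as follows. Section 2 fixes notation and recalls Crawley-Boevey's parametrization of modules. In Section 3 we state the Main Theorem and prove some preparatory lemmas. Its three parts are proved in Sections 4, 5 and 6.

\section{Preliminaries}

\subsection{}
Let $k$ be a finite field with algebraic closure $\bk$. The letter $E$ denotes a finite extension of $k$ in $\bk$, and $q=|E|$. Let $A$ be a finite dimensional $k$-algebra. Modules are finite dimensional left modules unless stated otherwise. We write $X^E=X\otimes_kE$ and $\bar X=X\otimes_k\bk$. By the Noether--Deuring theorem, modules which become isomorphic over $\bk$ are isomorphic.

Finitely many $\bA$-modules and homomorphisms are always defined over a finite field. We will often \emph{enlarge $k$}, that is, replace it by a finite extension. Thus we assume that $A/\rad A$ is a product of $n$ matrix algebras over $k$, and $\udim X\in\mathbb N^n$ records the composition factors of $X$. We put $\hom(X,Y)=\dim\Hom(X,Y)$ and
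$$\cR=\mathbb Q[T,\,T^{-1},\,(T^j-1)^{-1}:j\geq1].$$
If the indecomposable summands of $X$ are absolutely indecomposable, then $|\Aut X^E|$ is the value at $q$ of a fixed unit of $\cR$.

The Hall algebra $\cH(A^E)$ has the isoclasses of $A^E$-modules as a $\mathbb Q$-basis, with $[M][N]=\sum_{[L]}F_{M,N}^L[L]$. It is graded by dimension vectors, and we also use its completion. Riedtmann's formula \cite{Rie} reads
\begin{equation}\label{ried}
F_{M,N}^L=\frac{|\Ext^1(M,N)_L|}{|\Hom(M,N)|}\cdot\frac{|\Aut L|}{|\Aut M|\cdot|\Aut N|},
\end{equation}
where $\Ext^1(M,N)_L$ is the set of extensions with middle term isomorphic to $L$.

\subsection{}
We refer to \cite{ARS} for Auslander--Reiten theory. We use the formula
\begin{equation}\label{AR}
\Ext^1(X,N)\cong D\underline{\Hom}(\tau^{-1}N,X),
\end{equation}
which is natural in $X$, and Auslander's theorem \cite{Aus} that a module $L$ is determined by the numbers $\hom(X,L)$. For $\xi\in\Ext^1(M,N)_L$, the \emph{defect} $\delta_\xi$ is the subfunctor of $\Ext^1(-,N)$ generated by $\xi$. It is the cokernel of $\Hom(-,L)\to\Hom(-,M)$, so that
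\begin{equation}\label{defect}
\dim\delta_\xi(X)=\hom(X,M)+\hom(X,N)-\hom(X,L).
\end{equation}

A \emph{path} is a finite sequence, possibly of length zero, of nonzero non-isomorphisms between indecomposable $\bA$-modules. An indecomposable $\bA$-module is \emph{directing} if it lies on no closed path of positive length. If $X,Y$ are indecomposable and $\Ext^1(X,Y)\neq0$, there is a path from $Y$ to $X$. A module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$, and \emph{$\tau^{-1}$-rigid} if $\Hom(\tau^{-1}M,M)=0$. Directing modules are $\tau$-rigid.

\subsection{}
We call $A$ \emph{tame} if $\bA$ is tame in the sense of Drozd, finite representation type being included. The only fact about tame algebras that we need is the following.

\begin{theorem}[Crawley-Boevey \cite{CB88,CB91}]\label{CB}
Let $\bA$ be tame and $d\geq1$. There are finitely many algebras $R_i=\bk[x,f_i^{-1}]$, with $0\neq f_i\in\bk[x]$, and $\bA$-$R_i$-bimodules $Q_i$, free of finite rank over $R_i$, with the following properties. Put $Q_i(\lambda,m)=Q_i\otimes_{R_i}R_i/(x-\lambda)^m$ for $f_i(\lambda)\neq0$.
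\begin{itemize}
\item[(1)] The modules $Q_i(\lambda,m)$ with $m\geq1$ are indecomposable and pairwise non-isomorphic.
\item[(2)] The functors $Q_i\otimes_{R_i}-$ preserve almost split sequences.
\item[(3)] Only finitely many indecomposable modules $Z_1,\dots,Z_r$ of dimension at most $d$ are not of the form $Q_i(\lambda,m)$.
\end{itemize}
\end{theorem}

By (2) there are almost split sequences
\begin{equation}\label{tube}
0\to Q_i(\lambda,m)\to Q_i(\lambda,m-1)\oplus Q_i(\lambda,m+1)\to Q_i(\lambda,m)\to0.
\end{equation}
So for fixed $i$ and $\lambda$, the $Q_i(\lambda,m)$ form a component of the Auslander--Reiten quiver, and none of them is directing.

\subsection{}
For $X,Y\in D^b(A)$ put $\{X,Y\}=\prod_{i>0}|\Hom(X[i],Y)|^{(-1)^i}$, and let $\Hom(X,Y)_Z$ be the set of morphisms with cone isomorphic to $Z$. By \cite{Toen,XX}, the derived Hall number is
\begin{equation}\label{dh}
F_{X,Y}^L=\frac{|\Hom(L,X)_{Y[1]}|}{|\Aut X|}\cdot\frac{\{L,X\}}{\{X,X\}}
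=\frac{|\Hom(Y,L)_X|}{|\Aut Y|}\cdot\frac{\{Y,L\}}{\{Y,Y\}}.
\end{equation}
As in \cite[Lemma 2.3]{RZ}, comparing the two expressions gives
\begin{equation}\label{rot}
F_{Y[1],L}^X=\frac{|\Aut X|\cdot\{X,X\}}{|\Aut L|\cdot\{L,L\}}\cdot F_{X,Y}^L.
\end{equation}

The repetitive algebra $\widehat A$ has one copy of $A$ at each level $j\in\mathbb Z$. The $\widehat A$-modules supported on finitely many given levels are the modules over a finite dimensional algebra, and they form a Serre subcategory. We call $\widehat A$ \emph{tame} if all these algebras are tame. This holds when $\bA$ is tame hereditary or tubular \cite{Hap,HR}, gentle \cite{R97} or skewed-gentle \cite{GP}. For the relation with derived tameness, see \cite{GK}.

\section{Main result}

\begin{definition}\label{defhall}
We say that the \emph{Hall polynomial exists} for $A$-modules $\{M,N,L\}$ if there are a finite extension $k_0$ of $k$ and $\varphi\in\mathbb Z[T]$ such that
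$$\varphi(|E|)=F_{M^E,N^E}^{L^E}\qquad\text{for all }E\supseteq k_0.$$
We say that the \emph{generic function exists} for objects $\{X,Y,L\}$ of $D^b(A)$ if the same holds for their derived Hall numbers, with $\varphi\in\mathbb Q(T)$.
\end{definition}

\begin{remark}
Once $k$ is so large that the summands of the three objects are absolutely indecomposable, every extension is conservative in the sense of \cite{RZ}. So this is the definition of \cite{RZ}, applied over a sufficiently large ground field.
\end{remark}

For $a\in\mathbb N^n$ let $\one_a\in\cH(A^E)$ be the sum of all isoclasses of dimension vector $a$. Let $\mathcal F$ be the free associative $\cR$-algebra on symbols $e_a$, $a\neq0$, graded by $\mathbb N^n$. Let $\ev_E:\mathcal F\to\cH(A^E)$ be given by $T\mapsto q$ and $e_a\mapsto\one_a$.

\begin{definition}
$(1)$ An $A$-module $M$ is \emph{spherical} if, after enlarging $k$, there is $\Phi\in\mathcal F$ with $\ev_E(\Phi)=[M^E]$ for all $E$. (The name refers to spherical Hall algebras.)

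$(2)$ The \emph{core} of $\bA$ is the class $\cC$ of indecomposable modules which lie on a path from a non-directing module to a non-directing module. It is \emph{generalized standard} if $\rad^\infty(X,Y)=0$ for all $X,Y\in\cC$.
\end{definition}

\begin{maintheorem}
Let $A$ be a tame algebra.
\begin{itemize}
\item[(1)] The Hall polynomial exists for $\{M,N,L\}$ whenever $M$ or $N$ is spherical. This applies in particular if $\bar M$ or $\bar N$ is $\tau$-rigid, $\tau^{-1}$-rigid, semisimple or a direct sum of directing modules.
\item[(2)] Suppose that $\bA$ has a generalized standard core, or is stably equivalent to a tame algebra with this property. Then the Hall polynomial exists for all triples of $A$-modules.
\item[(3)] Suppose that $\widehat A$ is tame. Then the generic function exists for $\{X,Y,L\}$ whenever one of the three objects is a shift of a spherical module.
\end{itemize}
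\end{maintheorem}

Theorems \ref{thm1} and \ref{thm2} below are more precise: they show that the polynomials do not depend on the parameters of the modules. We begin with some preparations.

\begin{lemma}\label{int}
If $\varphi\in\mathbb Q(T)$ and $\varphi(|E|)=F_{M^E,N^E}^{L^E}$ for all $E$, then $\varphi\in\mathbb Z[T]$.
\end{lemma}

\begin{proof}
This is the argument of \cite[Section 6]{Re06}. Since $\varphi$ takes integer values at infinitely many integers, it is a polynomial $\sum c_jT^j$. It counts the points of a constructible subset of a Grassmannian over $k$. The zeta function $\prod_j(1-|k|^jt)^{-c_j}$ of this set is rational, so all $c_j$ are integers.
\end{proof}

For the rest of this section $A$ is tame. Fix $d$ and the data of Theorem \ref{CB}. The next lemma is known from the work of Bautista, Drozd, Zeng and Zhang \cite{BDZZ}. We give a short proof.

\begin{lemma}\label{hom}
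There are integers $w_{ij}$ and, for each $\bA$-module $X$, integers $w_i(X)$ and $w_i'(X)$ with the following properties.
\begin{itemize}
\item[(1)] If $X$ has no summand $Q_i(\lambda,l)$ with $l\geq1$, then
$$\hom(X,Q_i(\lambda,m))=m\,w_i(X),\qquad\hom(Q_i(\lambda,m),X)=m\,w_i'(X).$$
\item[(2)] $\hom(Q_i(\lambda,m),Q_j(\mu,l))=ml\,w_{ij}+\delta_{ij}\delta_{\lambda\mu}\min(m,l)$.
\end{itemize}
\end{lemma}

\begin{proof}
A projective presentation $P_1\to P_0\to X$ gives a map
$$u:\Hom(P_0,Q_i)\to\Hom(P_1,Q_i)$$
of free $R_i$-modules of finite rank, and $\Hom(X,Q_i\otimes V)=\ker(u\otimes V)$ for every $R_i$-module $V$. Let $w_i(X)$ be the rank of $\ker u$. Let $c_l$ be the number of diagonal entries in the Smith normal form of $u$ which vanish to order exactly $l$ at $\lambda$. Then
\begin{equation}\label{smith}
h(m):=\hom(X,Q_i(\lambda,m))=m\,w_i(X)+\sum_{l\geq1}c_l\min(m,l).
\end{equation}
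Hence $c_m=2h(m)-h(m-1)-h(m+1)$. By \eqref{tube}, this is the multiplicity of $Q_i(\lambda,m)$ as a summand of $X$. Dually, an injective copresentation of $X$ gives the formula \eqref{smith} for $\hom(Q_i(\lambda,m),X)$, with another constant $w_i'(X)$. This proves (1).

If $(j,\mu')\neq(i,\lambda)$, then (1) gives
$$w_j(Q_i(\lambda,m))=\hom(Q_i(\lambda,m),Q_j(\mu',1))=m\,w_i'(Q_j(\mu',1)).$$
The same $\mu'$ can be used for any two given values of $\lambda$. So the left-hand side equals $m\,w_{ij}$ for a constant $w_{ij}$, and (2) follows from \eqref{smith}.
\end{proof}

Enlarge $k$ so that all $Q_i$ and $Z_j$ are defined over $k$ and all $f_i$ split over $k$. We keep the same letters for their forms over $k$. For a monic irreducible $\pi\in E[x]$ prime to $f_i$ and a partition $\nu$, put
$$Q_i(\pi,\nu)=\bigoplus_lQ_i^E\otimes E[x,f_i^{-1}]/(\pi^{\nu_l}).$$
Over $\bk$ this becomes the direct sum of the $Q_i(\lambda,\nu_l)$, where $\lambda$ runs over the roots of $\pi$. If $X$ is an $A^E$-module, the multiplicities of the summands of $\bar X$ are invariant under the Frobenius of $E$. By the Noether--Deuring theorem, every $A^E$-module of dimension at most $d$ therefore has a unique expression
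\begin{equation}\label{dec}
X\cong\bigoplus_j(Z_j^E)^{m_j(X)}\oplus\bigoplus_{i,\pi}Q_i(\pi,\nu_{i,\pi}(X)).
\end{equation}

The following notion adapts the decomposition sequences of \cite{DR}.

\begin{definition}
Let $X_1,\dots,X_t$ be $A^E$-modules of dimension at most $d$. The \emph{type} of this tuple consists of the numbers $m_j(X_l)$ and, for each $i$, the multiset of all
$$(\deg\pi;\ \nu_{i,\pi}(X_1),\dots,\nu_{i,\pi}(X_t))$$
in which some partition is nonempty. A function of such tuples, defined for all $E$, is \emph{uniform} if for each type there is $\varphi\in\cR$ such that the function has the value $\varphi(|E|)$ on all tuples of this type, for all $E$.
\end{definition}

There are only finitely many types of $t$-tuples. Sums and products of uniform functions are uniform, and so is the indicator function of any condition on the type.

\begin{lemma}\label{unif}
$(1)$ The functions $|\Hom(X,Y)|$ and $|\Aut X|^{\pm1}$ are uniform.

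$(2)$ If $f(X_1,\dots,X_t,Y)$ is uniform, then so is $\sum_{[Y]}f(X_1,\dots,X_t,Y)$.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{hom}, $\hom(X,Y)$ depends only on the type of $(X,Y)$. The algebra $\End X/\rad\End X$ is a product of matrix algebras over $E$ and the fields $E[x]/(\pi)$, with sizes given by \eqref{dec}. This gives the claim for $|\Aut X|^{\pm1}$.

(2) Fix a type of $(t+1)$-tuples. We count the $Y$ which complete $(X_1,\dots,X_t)$ to this type. We must choose the partitions of $Y$ at the points $(i,\pi)$ that occur in the $X_l$, and then choose new points of prescribed degrees. The number of choices of the first kind depends only on the types. The number of monic irreducible polynomials of a given degree prime to $f_i$ is a polynomial in $q$. So the number of choices of the second kind is a product of binomial coefficients of polynomials in $q$, again depending only on the types. Now sum over the finitely many types.
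\end{proof}

\begin{remark}\label{fixed}
Let $M,N,L$ be $A$-modules of dimension at most $d$. After enlarging $k$, all points occurring in them have degree one. Then the type of $(M^E,N^E,L^E)$ is independent of $E$. If their Hall number is a value of a uniform function, the Hall polynomial exists by Lemma \ref{int}.
\end{remark}

\section{The spherical case}

In the first three statements $A$ is tame, and we keep the notation of Section 3. Let $\iota(N,L)$ be the number of submodules of $L$ isomorphic to $N$. Let $\epsilon(L,M)$ be the number of submodules of $L$ with quotient isomorphic to $M$.

\begin{lemma}\label{lov}
The functions $\iota$ and $\epsilon$ are uniform.
\end{lemma}

\begin{proof}
Sorting homomorphisms by their images gives
\begin{equation}\label{image}
|\Hom(X,Z)|=\sum_{[Y]}\epsilon(X,Y)\,|\Aut Y|\,\iota(Y,Z).
\end{equation}
We treat $\iota(X,Z)$ and $\epsilon(X,Z)$ together, by induction on $\dim X+\dim Z$. If $\dim X=\dim Z$, both are the indicator function of $X\cong Z$.

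Let $\dim X<\dim Z$. Then $\epsilon(X,Z)=0$. The term $Y=X$ in \eqref{image} is $|\Aut X|\,\iota(X,Z)$. In all other nonzero terms $\dim Y<\dim X$, so their sum is uniform by induction and Lemma \ref{unif}. Hence $\iota(X,Z)$ is uniform. The case $\dim X>\dim Z$ is symmetric.
\end{proof}

\begin{theorem}\label{thm1}
Let $A$ be tame and $\Phi\in\mathcal F$. The coefficients of $[L]$ in $\ev_E(\Phi)[N]$ and in $[N]\ev_E(\Phi)$ are uniform functions of $(N,L)$. In particular, if $M$ is spherical, then $F_{M^E,N}^L$ and $F_{N,M^E}^L$ are uniform functions of $(N,L)$ after enlarging $k$.
\end{theorem}

\begin{proof}
We have
$$\one_a[N]=\sum_{[L]}\iota(N,L)[L],\qquad[N]\one_a=\sum_{[L]}\epsilon(L,N)[L],$$
where $\udim L=a+\udim N$. So the assertion holds for $\Phi=e_a$. It passes to products by Lemma \ref{unif}(2), since every intermediate module has dimension at most $\dim L$. It clearly passes to $\cR$-linear combinations.
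\end{proof}

\begin{corollary}\label{flag}
Let $L$ be a module over a tame algebra and let $a_1,\dots,a_t\in\mathbb N^n$. After enlarging $k$, the number of flags of submodules of $L^E$ with successive factors of dimension vectors $a_1,\dots,a_t$ is a polynomial in $|E|$. It depends only on the type of $L$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm1} to $\Phi=e_{a_1}\cdots e_{a_t}$ and $N=0$, and argue as in Remark \ref{fixed}.
\end{proof}

Tameness cannot be omitted here, because every projective variety is a quiver Grassmannian \cite{Re13}.

It remains to exhibit spherical modules. For this $A$ may be arbitrary. Let $\mathcal S$ be the algebra of those families $(h_E)_E$, with $h_E$ in the completion of $\cH(A^E)$, such that each homogeneous component has the form $(\ev_E(\Phi))_E$ with $\Phi\in\mathcal F$. An element of $\mathcal S$ with constant term $[0]$ is invertible in $\mathcal S$.

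For a linear form $\theta:\mathbb Z^n\to\mathbb Z$, write $\theta(X)=\theta(\udim X)$. Let $\cT_\theta$ be the class of modules all of whose nonzero quotients $X$ satisfy $\theta(X)>0$.

\begin{lemma}\label{HN}
The elements $\sum_{[X]\in\cT_\theta}[X]$ and $\sum_{[X]\in\cT_\theta}q^{\theta(X)}[X]$ belong to $\mathcal S$.
\end{lemma}

\begin{proof}
We follow \cite{Re03}. Use the slope $\mu(a)=\theta(a)/\sum_ia_i$, and let $\one_a^{ss}$ be the sum of the semistable isoclasses of dimension vector $a$. Existence and uniqueness of Harder--Narasimhan filtrations give
$$\one_a=\sum\one^{ss}_{a_1}\cdots\one^{ss}_{a_t},$$
summed over all $a=a_1+\dots+a_t$ with $\mu(a_1)<\dots<\mu(a_t)$. By induction on $a$, we get $\one_a^{ss}\in\mathcal S$. The modules in $\cT_\theta$ are exactly those counted by the terms with $\mu(a_1)>0$. This proves the first assertion. The second follows by multiplying the component of degree $a$ by $T^{\theta(a)}$.
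\end{proof}

\begin{proposition}\label{sph}
Let $A$ be any finite dimensional algebra.
\begin{itemize}
\item[(1)] Semisimple, $\tau$-rigid and $\tau^{-1}$-rigid modules are spherical.
\item[(2)] If $M',M''$ are spherical and $\Ext^1(M',M'')=0$, then $M'\oplus M''$ is spherical.
\item[(3)] If $\bar M$ is a direct sum of directing modules, then $M$ is spherical.
\end{itemize}
\end{proposition}

\begin{proof}
Enlarge $k$ so that all indecomposable summands of the given modules are absolutely indecomposable.

(1) Let $S_a$ be the semisimple module of dimension vector $a$. M\"obius inversion on the submodules of the socle shows that the inverse of $\sum_a\one_a$ is
$$\sum_a\Big(\prod_i(-1)^{a_i}q^{a_i(a_i-1)/2}\Big)[S_a].$$
Hence $S_a$ is spherical.

Let $M$ be $\tau$-rigid, with minimal projective presentation $P_1\to P_0\to M$. Define $\theta$ by $\theta(X)=\hom(P_0,X)-\hom(P_1,X)$. It does not depend on $E$. Fix $E$ and write $M$ for $M^E$. By \cite[Propositions 1.1, 1.2 and 2.4]{AIR}, the class $\Fac M$ of quotients of powers of $M$ is a torsion class, $\Hom(X,\tau M)=0$ for $X\in\Fac M$, and
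$$\theta(X)=\hom(M,X)-\hom(X,\tau M)\qquad\text{for all }X.$$

We have $\Fac M=\cT_\theta$, as in \cite{BST,Yu}. Indeed, a nonzero $X\in\Fac M$ has $\theta(X)=\hom(M,X)>0$, and $\Fac M$ is closed under quotients. Conversely, let $X\in\cT_\theta$ and let $X'$ be its torsion-free quotient with respect to $\Fac M$. Then $\Hom(M,X')=0$, so $\theta(X')\leq0$ and $X'=0$.

Now let $\sigma=\sum_{[U]}s(U)[U]$, where $s(U)$ is the number of epimorphisms $M\to U$. We claim that
\begin{equation}\label{key}
\Big(\sum_{[X]\in\cT_\theta}[X]\Big)\cdot\sigma=\sum_{[Z]\in\cT_\theta}q^{\theta(Z)}[Z].
\end{equation}
The coefficient of $[Z]$ on the left is the number of maps $M\to Z$ with cokernel in $\cT_\theta$. If $Z\notin\cT_\theta$, there are none, because $\cT_\theta=\Fac M$ is closed under extensions. If $Z\in\cT_\theta$, every map qualifies, and $|\Hom(M,Z)|=q^{\theta(Z)}$. This proves \eqref{key}.

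By Lemma \ref{HN}, $\sigma\in\mathcal S$. The component of $\sigma$ in degree $\udim M$ is $|\Aut M|\cdot[M]$, and $|\Aut M|$ is given by a unit of $\cR$. So $M$ is spherical.

The duality $D$ induces an anti-isomorphism from $\cH(A^E)$ to the Hall algebra of the opposite algebra, and it preserves the elements $\one_a$. This gives the $\tau^{-1}$-rigid case.

(2) By \eqref{ried}, $[M'][M'']$ is $[M'\oplus M'']$ times the value of a unit of $\cR$.

(3) Write $M=\bigoplus_jX_j^{m_j}$, numbered so that there is no path from $\bar X_l$ to $\bar X_j$ for $l>j$. Then $\Ext^1(X_j,X_l)=0$ for $j<l$, and each $X_j^{m_j}$ is $\tau$-rigid. Apply (1) and (2).
\end{proof}

\textbf{\emph{Proof of part (1) of the Main Theorem:}}
Choose $d\geq\dim L,\dim M,\dim N$, and combine Theorem \ref{thm1}, Remark \ref{fixed} and Proposition \ref{sph}. \hfill$\square$

\section{The case of a generalized standard core}

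Inside the core we need a different method. The following proposition holds for any algebra.

\begin{proposition}\label{finite}
Let $M,N$ be $A$-modules. Suppose that there is a finite set $W$ of indecomposable $\bA$-modules such that, for every $\xi\in\Ext^1(\bar M,\bar N)$, the defect $\delta_\xi$ vanishes on all indecomposables outside $W$. Then the Hall polynomial exists for $\{M,N,L\}$, for every $L$.
\end{proposition}

\begin{proof}
Defects vanish on projectives, so we may assume that each $Z\in\ W$ has an almost split sequence
$$0\to\tau Z\to B_Z\to Z\to0.$$
Enlarge $k$ so that these sequences are defined over $k$, and so that the summands of their terms and of $M,N,L$ are absolutely indecomposable. The sequences are then almost split over every $E$. Fix $E$ and omit it from the notation.

Let $S_Z$ be the simple contravariant functor at $Z$, which is the defect of the above sequence. In the split Grothendieck group put $\rho_Z=[Z]+[\tau Z]-[B_Z]$. Let $\mathfrak G$ be the set of subfunctors of $I=\Ext^1(-,N)$ which vanish on all indecomposables outside $W$. Every $G\in\mathfrak G$ has finite length. Let $v(G),t(G)\in\mathbb N^W$ record the multiplicities of the $S_Z$ in $G$ and in $G/\rad G$, respectively.

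If $\xi\in\Ext^1(M',N)_{L'}$ and $\delta_\xi=G\in\mathfrak G$, then \eqref{defect} and Auslander's theorem give
\begin{equation}\label{middle}
[L']=[M']+[N]-\sum_{Z\in W}v(G)_Z\,\rho_Z.
\end{equation}

\textbf{\emph{Step 1: the socle of $I/G$.}}
Let $G\in\mathfrak G$, $v=v(G)$, $t=t(G)$ and $M_t=\bigoplus_ZZ^{t_Z}$. A projective cover $\Hom(-,M_t)\to G$ is given by an exact sequence
$$0\to N\to L_G\xrightarrow{g}M_t\to0$$
in which $g$ is a radical morphism. The long exact sequence identifies $I/G$ with the kernel of $g_*:\Ext^1(-,L_G)\to\Ext^1(-,M_t)$.

For any module $Y$, the space $\Hom(S_Z,\Ext^1(-,Y))$ is the kernel of $\Ext^1(Z,Y)\to\Ext^1(B_Z,Y)$. This kernel is the cokernel of $\Hom(B_Z,Y)\to\Hom(\tau Z,Y)$, so
$$\Hom(S_Z,\Ext^1(-,Y))\cong\Hom(\tau Z,Y)/\rad(\tau Z,Y),$$
naturally in $Y$. The radical morphism $g$ induces the zero map on the right-hand side. Hence the multiplicity of $S_Z$ in the socle of $I/G$ is the multiplicity of $\tau Z$ in $L_G$. By \eqref{middle}, this is the coefficient $\sigma_Z(v,t)$ of $[\tau Z]$ in
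$$[M_t]+[N]-\sum_{Z'}v_{Z'}\rho_{Z'}.$$
It depends only on $v$ and $t$, and not on $G$ or $E$.

\textbf{\emph{Step 2: counting subfunctors.}}
Let $b(v,t)$ be the number of $G\in\mathfrak G$ with $v(G)=v$ and $t(G)=t$. It vanishes unless $t\leq v$. For $s\in\mathbb N^W$, write $\qb{t}{s}$ for the product of the Gaussian coefficients $\qb{t_Z}{s_Z}_q$.

We count the pairs $G'\subseteq G$ in $\mathfrak G$ with $v(G)=v$ and $G/G'\cong\bigoplus_ZS_Z^{s_Z}$ in two ways. Given $G$, we choose a quotient of its top. Given $G'$, we choose a subfunctor of the socle of $I/G'$. By Step 1,
\begin{equation}\label{rec}
\sum_tb(v,t)\qb{t}{s}=\sum_{t'}b(v-s,t')\qb{\sigma(v-s,t')}{s}.
\end{equation}
Terms in which $\sigma(v-s,t')$ has a negative entry are omitted, since there $b(v-s,t')=0$.

We have $b(0,0)=1$, and $b(v,0)=0$ for $v\neq0$. For $0\neq s\leq v$, the left-hand side of \eqref{rec} is $b(v,s)$ plus terms with $t>s$. So induction on $v$, and descending induction on $s$, show that $b(v,s)$ is given by a polynomial in $q$ that does not depend on $E$.

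\textbf{\emph{Step 3: counting extensions.}}
By hypothesis, $\delta_\xi\in\mathfrak G$ for all $\xi\in\Ext^1(M,N)$. Let $m_Z$ be the multiplicity of $Z$ in $M$. An element of $G(M)=\bigoplus_ZG(Z)^{m_Z}$ generates $G$ if and only if, for each $Z$, its $m_Z$ components span $(G/\rad G)(Z)$. Therefore
$$|\Ext^1(M,N)_L|=\sum_{v,t}b(v,t)\prod_{Z\in W}\Big(q^{m_Z(v_Z-t_Z)}\prod_{j=0}^{t_Z-1}(q^{m_Z}-q^j)\Big).$$
Here $t\leq v$, and $v$ runs over the vectors with $v_Z\leq\dim I(Z)$ and $[L]=[M]+[N]-\sum v_Z\rho_Z$. This index set is finite and independent of $E$. We conclude by \eqref{ried} and Lemma \ref{int}.
\end{proof}

\begin{lemma}\label{core}
Suppose that the core $\cC$ of $\bA$ is generalized standard, and let $M,N$ be $A$-modules with $\bar M,\bar N\in\add\cC$. Then every extension of $\bar M$ by $\bar N$ has its middle term in $\add\cC$, and $M,N$ satisfy the hypothesis of Proposition \ref{finite}.
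\end{lemma}

\begin{proof}
We work over $\bk$ and omit the bars. An indecomposable summand of the middle term is a summand of $N$ or of $M$, or lies on a path from a summand of $N$ to a summand of $M$. In each case it belongs to $\cC$.

Let $X$ be indecomposable with $\delta_\xi(X)\neq0$. Choose $g:X\to M$ with $g^*\xi\neq0$. By \eqref{AR}, there is $h:\tau^{-1}N\to X$ with $h^*g^*\xi\neq0$, so $gh\neq0$. Hence there are indecomposable summands $N'$ of $N$ and $M'$ of $M$, and a nonzero composite
$$\tau^{-1}N'\to X\to M'.$$
Now $\tau^{-1}N'$ lies on a path from $N'$ to $M'$, so it belongs to $\cC$. Thus $\rad^m(\tau^{-1}N',M')=0$ for some $m$ depending only on $M$ and $N$. Then the map $X\to M'$ is not in $\rad^m$. So the Auslander--Reiten quiver contains a path of length less than $m$ from $X$ to $M'$. As this quiver is locally finite, there are only finitely many such $X$.
\end{proof}

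\begin{theorem}\label{thm2}
Let $A$ be tame with generalized standard core, and let $d\geq1$. After enlarging $k$, the Hall number $F_{M,N}^L$ is a uniform function of $(M,N,L)$.
\end{theorem}

\begin{proof}
Let $\cQ$ be the class of indecomposables outside $\cC$ which are reached by a path from $\cC$. Let $\cP$ consist of the remaining indecomposables outside $\cC$. There is no path from $\cQ$ to $\cC$, from $\cQ$ to $\cP$, or from $\cC$ to $\cP$. So with respect to the order $\cP,\cC,\cQ$, there are no nonzero maps from a later class to an earlier one, and $\Ext^1(X,Y)=0$ when $X$ is in an earlier class than $Y$.

All $Q_i(\lambda,m)$ belong to $\cC$. So \eqref{dec} gives a decomposition $X=X_\cP\oplus X_\cC\oplus X_\cQ$ which can be read off from the type, and \eqref{ried} gives
\begin{equation}\label{pbw}
[X]=[X_\cP][X_\cC][X_\cQ].
\end{equation}
The modules $X_\cP$ and $X_\cQ$ are direct sums of directing modules $Z_j^E$, and there are finitely many possibilities for them. By Proposition \ref{sph} and Theorem \ref{thm1}, after enlarging $k$ the left and right multiplications by all of them have uniform coefficients.

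\textbf{\emph{Step 1: $M=M_\cC$ and $N=N_\cC$.}}
By Lemma \ref{core}, we may assume that $L=L_\cC$. For $X=X_\cC$, write $X^{(0)}$ for the first summand in \eqref{dec} and $X^{(i,\pi)}$ for the others. We call these the blocks of $X$.

A map between modules in different Auslander--Reiten components lies in $\rad^\infty$. So there are no nonzero maps between blocks with different labels, and every exact sequence $0\to N\to L\to M\to0$ decomposes according to the labels. Therefore
$$F_{M,N}^L=F_{M^{(0)},N^{(0)}}^{L^{(0)}}\cdot\prod_{i,\pi}F_{M^{(i,\pi)},N^{(i,\pi)}}^{L^{(i,\pi)}}.$$
There are finitely many possibilities for the triple in the first factor. By Lemma \ref{core} and Proposition \ref{finite}, this factor is uniform after enlarging $k$.

For $\lambda\neq\mu$ we have $\Hom(Q_i(\lambda,1),Q_i(\mu,1))=0$, so $w_{ii}=0$ in Lemma \ref{hom}. The functor $Q_i^E\otimes-$ is exact and faithful. Comparing dimensions by Lemma \ref{hom}(2), we see that it is full on $\pi$-torsion modules. So the factor at $(i,\pi)$ is a Hall number of a discrete valuation ring with $q^{\deg\pi}$ residue classes. It is the value at $q^{\deg\pi}$ of the classical Hall polynomial of the three partitions \cite[Chapter II]{Mac}. Hence $F_{M,N}^L$ is uniform in this case.

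\textbf{\emph{Step 2: $M=M_\cC$ and $N$ is arbitrary.}}
By \eqref{pbw},
$$[M][N]=\Big(\big([M][N_\cP]\big)[N_\cC]\Big)[N_\cQ].$$
The product $[M][N_\cP]$ is a combination of classes $[V]$ with uniform coefficients. No module of $\cQ$ maps nontrivially to $M$ or $N_\cP$, so $V_\cQ=0$. Hence
$$[V][N_\cC]=[V_\cP]\big([V_\cC][N_\cC]\big).$$
This has uniform coefficients by Step 1. Right multiplication by $[N_\cQ]$ also has uniform coefficients. We conclude by Lemma \ref{unif}(2).

\textbf{\emph{Step 3: the general case.}}
By \eqref{pbw}, left multiplication by $[M]$ is the composite of the left multiplications by $[M_\cQ]$, $[M_\cC]$ and $[M_\cP]$. Each has uniform coefficients, the middle one by Step 2. Apply Lemma \ref{unif}(2) once more.
\end{proof}

\begin{lemma}\label{stable}
Let $A,A'$ be finite dimensional $k$-algebras such that the stable module categories of $\bA$ and $\bA'$ are equivalent as $\bk$-categories. If all Hall polynomials exist for $A'$ and its scalar extensions, then they exist for $A$.
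\end{lemma}

\begin{proof}
We work over $\bk$. Let $\alpha$ be the equivalence. Given $M$ and $N$, put $M'=\alpha M$ and $N'=\tau\alpha\tau^{-1}N$. By \eqref{AR}, there is a natural isomorphism $\Ext^1(-,N)\cong\Ext^1(\alpha-,N')$. In particular we obtain a linear isomorphism $\xi\mapsto\xi'$ from $\Ext^1(M,N)$ to $\Ext^1(M',N')$ with
$$\dim\delta_\xi(X)=\dim\delta_{\xi'}(\alpha X)\qquad\text{for all }X.$$
By \eqref{defect} and Auslander's theorem, two extensions with given end terms have isomorphic middle terms exactly when their defects have the same dimension function. So the isomorphism maps each nonempty set $\Ext^1(M,N)_L$ onto some $\Ext^1(M',N')_{L'}$. It is defined over a finite field, and the claim follows from \eqref{ried} and Lemma \ref{int}.
\end{proof}

\textbf{\emph{Proof of part (2) of the Main Theorem:}}
If the core is generalized standard, apply Theorem \ref{thm2} and Remark \ref{fixed}. Every finite dimensional $\bk$-algebra is defined over a finite field, so the remaining case follows from Lemma \ref{stable}. \hfill$\square$

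\begin{example}
Suppose that the Auslander--Reiten quiver of $\bA$ consists of preprojective components, preinjective components and a family of components on which $\rad^\infty$ vanishes. Then the core lies in that family, so it is generalized standard.

This covers the tame hereditary algebras and the representation infinite tilted algebras of Euclidean type \cite{R84}. It also covers the domestic coil enlargements of tame concealed algebras \cite{AST}, and the generalized multicoil algebras whose left and right quasitilted parts are products of tilted algebras of Euclidean type \cite{MS}.

A tame algebra with radical square zero is stably equivalent to a hereditary algebra whose blocks are of Dynkin or Euclidean type \cite[Chapter X]{ARS}, so part (2) applies to it. It also applies to representation finite algebras, where $\rad^\infty=0$. There it gives the statement conjectured in \cite{R92}, over a sufficiently large ground field.
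\end{example}

\section{The derived case}

\textbf{\emph{Proof of part (3) of the Main Theorem:}}
Enlarge $k$ so that the summands of $X,Y,L$ are absolutely indecomposable. Then the orders of their automorphism groups, and the brackets between their shifts, are given by units of $\cR$.

By \eqref{rot}, the existence of the generic function is unchanged when $\{X,Y,L\}$ is replaced by $\{Y[1],L,X\}$. It is also unchanged by a common shift. So we may assume that $X=M$ is a spherical $A$-module. By \eqref{rot} and the first expression in \eqref{dh}, it suffices to show that
$$|\Hom(M^E,Y^E[1])_{L^E[1]}|$$
is a rational function of $|E|$.

Happel's functor from $D^b(A)$ to the stable category of $\widehat A$-modules is a fully faithful triangle functor \cite{Hap,HKR}. It sends an $A$-module to the same module placed at level $0$, and it commutes with extension of the ground field. Let $\widehat Y$ and $\widehat L$ be the images of $Y$ and $L$, chosen without projective summands. Then
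$$\Hom(M^E,Y^E[1])\cong\Ext^1(M^E,\widehat Y^E).$$
A morphism has cone $L^E[1]$ exactly when the middle term of the corresponding extension is $\widehat L^E\oplus P^E$ for some projective $\widehat A$-module $P$. The dimension vector of $P$ is prescribed. So $P$ runs through a finite set which is independent of $E$, and
$$|\Hom(M^E,Y^E[1])_{L^E[1]}|=\sum_{[P]}|\Ext^1(M^E,\widehat Y^E)_{\widehat L^E\oplus P^E}|.$$

All modules in this formula are supported on finitely many levels. They are therefore modules over a tame finite dimensional algebra $B$, and the extensions may be computed over $B$.

Choose $\Phi\in\mathcal F$, homogeneous of degree $\udim M$, with $\ev_E(\Phi)=[M^E]$ for all $E$. The $A$-modules are exactly the $B$-modules whose dimension vectors are supported at level $0$. So $\cH(A^E)$ is a subalgebra of $\cH(B^E)$, and the elements $\one_a$ occurring in $\ev_E(\Phi)$ are the same for $A$ and $B$. Hence $M$ is spherical as a $B$-module.

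By part (1) and \eqref{ried}, each term of the sum is a rational function of $|E|$ after enlarging $k$. This completes the proof of the Main Theorem. \hfill$\square$

\end{document}
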